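\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\title{Universal dynamics for low-regularity solutions of the higher-order Camassa-Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Glass and Sueur showed that low-regularity solutions of the periodic higher-order Camassa-Holm equations, the geodesic equations of the $H^l$ metrics on the diffeomorphism group of the circle, have particle trajectories which are analytic in time. We prove that, for every $l\geq2$, solutions of these equations can nevertheless reproduce any compact dynamics. On an invariant neighborhood of a steady wave in an energy surface of odd $W^{2l-2,\infty}$ functions, endowed with the topology of $H^{2l-2}$, the flow is conjugate to the translation flow on the unit ball of $L^\infty(\R)$. It is therefore mixing there, and it contains an exact copy of every flow without rest points on a compact metric space.

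Universality is also generic, with no symmetry assumption. In a suitable ball of $W^{2l-2,\infty}$, the limit set of a generic solution contains all these flows, modulo translations. The regularity is sharp: the $C^{2l-2}$ data of the same ball converge to traveling waves.
\end{abstract}

\section{Introduction}

We study, on the circle $\T=\R/\Z$, the equations
\begin{equation}\label{CH}
\partial_t m+u\,\partial_x m+2(\partial_x u)\,m=0,\qquad m=Au,\qquad A:=\sum_{j=0}^l(-1)^j\partial_x^{2j}.
\end{equation}
They describe the geodesics of the right-invariant $H^l$ metric on the group of diffeomorphisms of $\T$, see \cite{CK}. They preserve the energy and the mean
\[
E(u):=\langle Au,u\rangle,\qquad M(u):=\int_\T u\,dx .
\]
For $l=1$ one recovers the Camassa-Holm equation \cite{CH}, which is integrable, and whose periodic solutions with positive momentum $m$ move on invariant tori \cite{CM}. For $l\geq2$ the Cauchy problem is well understood:
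\begin{itemize}
\item solutions are global in time \cite{CHK,EK}, and the metric is complete on the group of $H^l$ diffeomorphisms \cite{BV};
\item following the work of De Lellis, Kappeler and Topalov \cite{DKT} on the case $l=1$, Glass and Sueur \cite{GS} proved local well-posedness in $W^{2l-1,\infty}(\T)$ endowed with the topology of $H^{2l-1}(\T)$, and showed that the Lagrangian flow is analytic in time.
\end{itemize}
Much less is known about what these global solutions do. The bi-Hamiltonian structure of the case $l=1$ is lost \cite{CK2}, and related equations have been found to fail tests of integrability \cite{HH}. This leaves open whether the long-time dynamics is subject to any constraint. We show that in general it is not.

From now on $l\geq2$, and we set
\[
r:=2l-2 .
\]
We write \eqref{CH} as
\begin{equation}\label{CHG}
\partial_tu+u\,\partial_xu=\Gamma(u),\qquad \Gamma(u):=A^{-1}\big(A(u\partial_xu)-uA\partial_xu-2(\partial_xu)Au\big),
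\end{equation}
where $\Gamma$ extends to a continuous quadratic map of $H^l(\T)$ into itself. The following statement is essentially known. We recall its proof in the Appendix.

\begin{Theorem}\label{WP}
For each $u_0\in H^l(\T)$, equation \eqref{CHG} has exactly one solution $t\mapsto S_tu_0$ in $C(\R;H^l(\T))$. The flow $S_t$ is continuous and preserves $E$ and $M$, and the particle trajectories are analytic in time. Moreover $S_t$ preserves $W^{r,\infty}(\T)$. On bounded subsets of $\R\times W^{r,\infty}(\T)$, the map $(t,u_0)\mapsto S_tu_0$ is bounded in $W^{r,\infty}(\T)$, and continuous when data and solutions are given the topology of $H^r(\T)$.
\end{Theorem}

Let $G:=A^{-1}\delta_0$ be the Green function of $A$. The \emph{dipole}
\[
\varphi:=G'\in W^{r,\infty}(\T),\qquad \mu:=E(\varphi),
\]
is an odd steady solution, with momentum $\delta_0'$. We describe completely the dynamics of the odd solutions close to it. Let $\B$ be the closed unit ball of $L^\infty(\R)$ with the topology of $L^1_\loc(\R)$, and let $\Sigma_tf:=f(t+\cdot)$.

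\begin{Theorem}\label{ODD}
There is a set $\K$ of odd functions of energy $\mu$ with the following properties.
\begin{enumerate}[(i)]
\item $\K$ is bounded in $W^{r,\infty}(\T)$ and invariant under $S_t$.
\item Every odd $u_0$ of energy $\mu$ which is close enough to $\varphi$ in $W^{r,\infty}(\T)$ belongs to $\K$, and satisfies $\sup_{t\in\R}\|S_tu_0-\varphi\|_{W^{r,\infty}}\leq C\|u_0-\varphi\|_{W^{r,\infty}}$.
\item There is a homeomorphism $\Phi$ from $\B$ onto $\K$, endowed with the topology of $H^r(\T)$, such that $S_t\circ\Phi=\Phi\circ\Sigma_t$ for all $t\in\R$.
\end{enumerate}
\end{Theorem}

The scaling $u\mapsto \kappa u(\kappa t,\cdot)$ transfers this result to every positive energy. A first consequence is that each of the equations \eqref{CH} with $l\geq2$ is universal.

\begin{Corollary}\label{UNIV}
Consider a continuous flow on a compact metric space whose set of rest points is empty, or more generally homeomorphic to a subset of $\R$. This flow is topologically conjugate, with no change of time, to the restriction of $S_t$ to a compact invariant subset of $H^r(\T)$. In particular every homeomorphism of a compact metric space is conjugate to a restriction of $S_1$, and $S_t$ has infinite topological entropy on some compact invariant set.
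\end{Corollary}

A second one is a local form of the ergodic hypothesis.

\begin{Corollary}\label{MIX}
On $\K$, with the topology of $H^r(\T)$, the flow is topologically mixing, periodic orbits are dense, and a residual set of points have a dense orbit. There is a mixing invariant probability measure whose support is $\K$.
\end{Corollary}

Our main result removes the symmetry assumption. Let $\B_\eps$ be the set of pairs $f=(f_-,f_+)$ with $f_\pm\in\eps\B$. The norm of $W^{r,\infty}(\T)$ is $\max_{j\leq r}\|\partial_x^j\cdot\|_{L^\infty}$.

\begin{Theorem}\label{MAIN}
There are constants $\eps,\eps',\theta>0$, an open subset $\cO$ of $W^{r,\infty}(\T)$ containing $\varphi$, and a continuous map $(E,M,f)\mapsto\Psi_{E,M}(f)\in H^r(\T)$, defined for $|E-\mu|\leq\eps$, $|M|\leq\eps$ and $f\in\B_\eps$, such that the following holds.
\begin{enumerate}[(i)]
\item $\Psi_{E,M}(f)$ has energy $E$ and mean $M$, and $S_t\Psi_{E,M}(f)$ is a translate of $\Psi_{E,M}(\Sigma_tf)$. The map $f_+\mapsto\Psi_{E,M}(0,f_+)$ is one-to-one modulo translations.
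\item For each $u_0\in\cO$, with energy $E$ and mean $M$, there are $f\in\B_\eps$ and a curve $q$ such that
\[
\|(S_tu_0)(\cdot+q(t))-\Psi_{E,M}(\Sigma_tf)\|_{C^1}\leq Ce^{-\theta t}\quad\text{for } t\geq0 .
\]
\item If $u_0\in\cO\cap C^r(\T)$, then $(S_tu_0)(\cdot+q(t))$ converges in $H^r(\T)$, as $t\to+\infty$, to the traveling wave $\Psi_{E,M}(0)=MG+a\varphi$, where $M^2G(0)+a^2\mu=E$ and $a>0$.
\item $\cO$ contains a closed ball $\mathcal V$ of $W^{r,\infty}(\T)$ with a smooth center and the following property. For $u_0$ in a residual subset of the complete metric space $(\mathcal V,\|\cdot\|_{H^r})$, the limit set of $S_tu_0$ in $H^r(\T)$ modulo translations, as $t\to+\infty$, contains $\Psi_{E,M}(\B_{\eps'})$. It thus contains a copy of every flow of Corollary \ref{UNIV}.
\end{enumerate}
\end{Theorem}

Let us compare these statements with earlier work.
\begin{itemize}
\item The question of the universality of Euler-Arnold equations was raised by Tao \cite{Tao}, who embedded conservative quadratic ODEs in the incompressible Euler equations. Torres de Lizaur \cite{TdL} embedded small perturbations of arbitrary smooth flows on compact manifolds; see also \cite{CMPP} for the particle dynamics of steady flows. In these works the solutions are smooth, but the manifold has high dimension and depends on the flow to be embedded. Here a single scalar equation on the circle contains all the flows, exactly, including infinite-dimensional ones. The solutions are not smooth, but they are the unique finite-energy solutions of a globally well-posed problem. By considering planar solutions one gets the same universality for the geodesic equation of $\sum_{j\leq l}(-\Delta)^j$ on the diffeomorphisms of $\T^n$, for $l>n/2+1$.
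\item The idea that a repelling characteristic turns the small-scale structure of the data into chaos in time is due to Lasota \cite{Las}, for scalar first-order equations with a prescribed velocity. A similar use of large scales for parabolic equations is found in \cite{VZ,CDW}. In \eqref{CH} the velocity is generated nonlocally by the transported quantity, and the momentum which has been displayed cannot leave the circle. We have to show that it is absorbed by the dipole, in a way compatible with the conservation laws.
\item Momenta made of derivatives of Dirac masses are known as jets or jetlets \cite{SNDP,CHJM}. Our Lipschitz estimates rely, as in \cite{DKT,GS}, on comparing solutions in Lagrangian variables, but they are uniform over the whole time axis.
\end{itemize}

\section{Proof of Theorem \ref{MAIN}}

The field $\varphi$ has a source at $1/2$ and a sink at $0$. We place two \emph{stations} on either side of the source and prescribe there, as functions of time, the values of a second primitive of $m$. We then show that there is exactly one solution near $\varphi$ with these values and with given $E$ and $M$.

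\subsection{Preliminary material}

We identify functions on $\T$ with functions on $I:=(0,1)$, and set $d(x):=\min(x,1-x)$. Primes denote derivatives in $x$, and dots derivatives in $t$.

\para{The dipole.} With $a_k:=\sum_{j\leq l}(2\pi k)^{2j}$ we have $\varphi(x)=-4\pi\sum_{k\geq1}k a_k^{-1}\sin 2\pi kx$. Since $|\sin ky|\leq k|\sin y|$ and
\[
\sum_{k\geq2}k^2a_1/a_k\leq 1.03\sum_{k\geq2}k^{-2}<0.7,
\]
the ratio $-\varphi(x)/\sin2\pi x$ lies between two positive constants. Hence $\varphi$ vanishes only at $0$ and $1/2$, and
\[
\varphi'(0)=-\mu<0,\qquad \lambda:=\varphi'(1/2)>0 .
\]
The function $G$ is smooth on $[0,1]$. Set $c:=1$ if $l=2$ and $c:=0$ if $l\geq3$. Then $G''''=c\delta_0+R$, where $R$ is even, continuous on $\T$ and smooth on $[0,1]$. In particular $G'''$ and $R'$ belong to $BV(\T)$.

\para{Integrating the equation twice.} Suppose that, on some interval, $h\in L^2$ and $g:=u''-ch\in H^2$. We define
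\[
u''h':=(\tfrac c2h^2+gh)'-g'h .
\]
This is the usual product for smooth functions, and $u''(h+k)'=u''h'+u''k'$ when $k$ is smooth. The function
\begin{equation}\label{defN}
\cN_z[u,h](x):=\int_z^x\Big(\frac c2h^2(y)+\big(g(y)-(x-y)g'(y)\big)h(y)\Big)dy
\end{equation}
vanishes at $z$, and its second derivative is $u''h'$.

For $u\in H^r(\T)$ let $\Omega\in L^2(\T)$ be the function of mean zero such that $\Omega''=Au-M$. The map $u\mapsto(M,\Omega)$ identifies the $H^r$ and $W^{r,\infty}$ norms of $u$, up to equivalence, with $|M|$ plus the $L^2$ and $L^\infty$ norms of $\Omega$. We have $u''=c\Omega+R*\Omega$. Let $\cP[u]$ be the periodic function of mean zero such that $\cP''=u''\Omega'-2Mu'$. It exists because $R'$ is odd. The map $\cP$ is continuous from $H^r(\T)$ to $W^{1,1}(\T)$.

We work in a frame which follows a particle $q(t)$. Thus $u(t,x)$ now denotes the velocity at the point $x+q(t)$, and
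\[
\dot q=u(t,0),\qquad w:=u-u(t,0),\qquad D:=\partial_t+w\,\partial_x .
\]
When $M$ is constant, Leibniz's rule gives
\begin{equation}\label{Om}
\partial_x^2\big(D\Omega-\cP[u]\big)=A\big(\partial_tu+w\,\partial_xu-\Gamma(u)\big),
\end{equation}
first for smooth $u$, and then for $u\in C_tH^r$ by density. The right-hand side vanishes exactly for solutions of \eqref{CHG}.

Let $b_1:=1/2-x$ and $b_2:=x(1-x)/2$ on $I$, so that $b_1''=\delta_0'$ and $b_2''=\delta_0-1$ on $\T$. We shall write
\begin{equation}\label{rep}
u=A^{-1}h''+MG+a\varphi,\quad\text{that is,}\quad \Omega=h+Mb_2+ab_1+\text{constant},
\end{equation}
with $h\in L^2(\T)$. On $I$ we then have $g=R*h+MG''+a\varphi''$ and, for any $z$,
\begin{equation}\label{Omh}
\partial_x^2\big(D\Omega-\cP[u]\big)=\partial_x^2\big(Dh-\cN_z[u,h]\big).
\end{equation}
For a given $u$, the function $h$ is determined on $I$ up to an affine function. If $z(t)$ is a trajectory of $w$ and $h_2=h_1+\alpha(t)+\beta(t)(x-z(t))$, then
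\begin{equation}\label{gauge}
Dh_2-\cN_z[u,h_2]=Dh_1-\cN_z[u,h_1]+\dot\alpha+\Big(\dot\beta+\beta w'(z)-\alpha g_1(z)+\frac c2\alpha^2\Big)(x-z).
\end{equation}
Indeed $\cN_z[u,h_2]-\cN_z[u,h_1]$ vanishes at $z$, has slope $\alpha g_1(z)-c\alpha^2/2$ there, and has second derivative $\beta w''$.

\para{Recovering the velocity.} Given $h$, $M$ and $E$, we determine $a$ in \eqref{rep} by requiring that $E(u)=E$:
\begin{equation}\label{en}
E=\mu a^2-2a\,(G'''*h)(0)+c\int h^2+\int h\,(R*h)+2M(G''*h)(0)+M^2G(0).
\end{equation}
If $\|h\|_{L^2}+|M|+|E-\mu|$ is small, this equation has exactly one root $a$ in $[1/2,3/2]$, and $|a-1|+\|u-\varphi\|_{H^r}$ is bounded by a constant times this small quantity. Moreover $g'$ is bounded in $BV(I)$, and
\[
\sup_I|g|+\sup_I|g'|\leq C_0:=1+\sup_I|\varphi''|+\sup_I|\varphi'''| .
\]
Therefore $\cN=\cN_z[u,h]$ satisfies
\begin{equation}\label{Nb}
|\cN(x)|\leq\Big|\int_z^x(C_0|h|+h^2)\Big|,\qquad |\cN'|\leq h^2+C_0|h|+C_0\|h\|_{L^1}.
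\end{equation}
We shall compare two such functions $h$ in the weak norm
\[
|k|_*:=\sup_{0\leq y_1<y_2\leq1}\Big|\int_{y_1}^{y_2}k\Big|,
\]
for which $|\int\psi k|\leq C\|\psi\|_{BV}|k|_*$. Let $\Delta$ denote the difference between the quantities attached to two small triples $(h,M,E)$. Since $G'''$ and $R'$ are in $BV$, \eqref{rep} and \eqref{en} give
\begin{equation}\label{clos}
|\Delta a|+\|\Delta u\|_{C^1}+\|\Delta g\|_{C^1(I)}\leq C\big(|\Delta h|_*+|\Delta(h^2)|_*+|\Delta E|+|\Delta M|\big).
\end{equation}

\para{Characteristics.} Fix $\theta:=\min(\lambda,\mu)/100$. The stations are the points $x_\pm:=1/2\pm\rho$, and $I_0:=[x_-,x_+]$. We take $\rho\leq1/8$ so small that
\begin{equation}\label{rho}
\varphi'\geq3\lambda/4\ \text{ on } I_0,\qquad 16(C_0+1)\rho\leq\lambda ,
\end{equation}
and subject to one more condition in Lemma \ref{LIN}. A field $w$ on $\R\times[0,1]$ is called \emph{admissible} if $w$ and $w'$ are continuous, apart from finitely many jumps in time, and
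\[
w(t,0)=w(t,1)=0,\qquad \|w(t)-\varphi\|_{C^1}\leq\eta .
\]
Here $\eta\leq\min(\rho,\theta)$ is so small that, outside the interior of $I_0$, $w$ has the sign of $\varphi$ and $|w|\geq d/C$. Note that $w'\geq\lambda/2$ on $I_0$.

The interval $I_0$ is invariant backward in time, and the distance between two trajectories in it decreases backward at the rate $\lambda/2$ at least. Hence exactly one trajectory $z(t)$ stays in $I_0$ for all times, and $z(t)$ depends only on $w$ at later times. Every other trajectory in $I$ crosses one station, once. Let $X(t,\sigma)$ be the trajectory which is at a given station $x_\pm$ at time $\sigma$, and set
\[
\tau:=t-\sigma,\qquad J:=|\partial_\sigma X|=|w(\sigma,x_\pm)|\exp\int_\sigma^tw'(s,X(s,\sigma))\,ds .
\]
For fixed $t$, the variable $\sigma$ is a locally bi-Lipschitz coordinate on each of the two components of $I\setminus\{z(t)\}$. Integrals in $\sigma$ are understood to be summed over the two stations. We have
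\begin{align}
&|X-z|\leq2\rho e^{\lambda\tau/2},\qquad J\leq C_*\rho\, e^{\lambda\tau/2} &&\text{for }\tau\leq0,\label{past}\\
&C^{-1}e^{-1.01\mu\tau}\leq d(X)\leq Ce^{-0.99\mu\tau},\qquad J\leq Ce^{-0.99\mu\tau} &&\text{for }\tau\geq0,\label{fut}
\end{align}
with $C_*$ independent of $\rho$. For \eqref{fut}, observe first that $d(X)$ decays exponentially, and then that $w'$ and $-|w|/d$ differ from $-\mu$ by at most $\eta+Cd$. In particular
\begin{equation}\label{lag}
(1+\tau)e^{\theta\tau}\leq Cd(X)^{-1/8}\leq Ce^{\mu\tau/7}\qquad\text{for }\tau\geq0 .
\end{equation}

\para{The transport problem.} Given an admissible $w$, a bounded source term $N$ and a pair $f=(f_-,f_+)$, we define $h$ by
\begin{equation}\label{tr}
h(t,X(t,\sigma))=f_\pm(\sigma)+\int_\sigma^tN(s,X(s,\sigma))\,ds .
\end{equation}
It solves $Dh=N$ on $I$, with $h(t,x_\pm)=f_\pm(t)$.

Let $I(x)$ be the convex hull of $I_0\cup\{x\}$ and, for some large $L$, let
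\[
W(x):=\exp\Big(L\int_{I(x)\setminus I_0}d^{-1/8}\Big).
\]
A \emph{weight} is a function $\omega$ on $\R$ such that $\inf\omega>0$ and $\omega(s)\leq e^{\theta|t-s|}\omega(t)$ for all $s,t$. We set
\[
\|w\|_\omega:=\sup_t\frac{\|w(t)\|_{C^1}}{\omega(t)},\qquad
\|N\|_\omega:=\sup_{t,x}\frac{|N(t,x)|}{W(x)\omega(t)},\qquad
[f]_\omega:=\sup_t\frac1{\omega(t)}\int_t^{t+1}|f| .
\]

\begin{Lemma}\label{LIN}
If $\rho$ is small enough, and then $L$ is large enough, the function \eqref{tr} satisfies, for every weight,
\begin{gather}
C_0\int_{I(x)}|h(t)|\leq\Big(\frac14\|N\|_\omega W(x)+C[f]_\omega\Big)\omega(t),\label{lin1}\\
\int|h(t,X)|\,e^{\mu\tau_+/7}J\,d\sigma\leq C\big(\|N\|_\omega+[f]_\omega\big)\omega(t).\label{lin2}
\end{gather}
\end{Lemma}

\begin{proof}
Since $e^{\mu\tau_+/7}J\leq Ce^{-3\theta|\tau|}$, the contribution of $f$ to both integrals is at most $C[f]_\omega\omega(t)$. Assume now that $f=0$. A trajectory stays in $I(X(t,\sigma))$ between the times $\sigma$ and $t$, so that
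\[
|h(t,X)|\leq\|N\|_\omega W(X)\,\omega(t)\,|\tau|e^{\theta|\tau|}.
\]
This gives \eqref{lin2}. By \eqref{past}, the integral of $|h|$ over $I_0$ is at most $\rho\|N\|_\omega\omega(t)$ times a constant independent of $\rho$. By \eqref{lag}, the integral over $I(x)\setminus I_0$ is at most
\[
C\|N\|_\omega\omega(t)\int_{I(x)\setminus I_0}Wd^{-1/8}\leq CL^{-1}\|N\|_\omega W(x)\omega(t),
\]
with $C$ independent of $L$. This gives \eqref{lin1}.
\end{proof}

The numbers $\rho$, $\eta$ and $L$ are now fixed.

\subsection{Core of the proof}

We treat together solutions on the whole time axis and solutions on a half-line. Let $t_0\in[-\infty,+\infty)$. A \emph{signal} for $t_0$ is a measurable pair $f$ such that
\[
|f_\pm(\sigma)|\leq\eps\, e^{\theta(t_0-\sigma)_+}.
\]
When $t_0$ is finite, the part $\sigma<t_0$ of the signal encodes the values of $h(t_0)$ outside $I_0$. Let $\X(t_0)$ be the set of pairs $(w,N)$ such that:
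\begin{itemize}
\item $(w,N)=(\varphi,0)$ for $t<t_0$, and $w$, $w'$, $N$ are continuous for $t\geq t_0$;
\item $w$ is admissible and $|w''|\leq(C_0+1)d^{-1/8}$;
\item $N(t,z(t))=0$, $\ |N|\leq\Lambda_1\eps W$ and $|N'|\leq\Lambda_2\eps d^{-1/4}$.
\end{itemize}
The constants $\Lambda_1$, $\Lambda_2$ are chosen below, and $\eps$ is chosen last. The set $\X(t_0)$ is complete for the uniform convergence of $w$, $w'$ and $N$.

Fix a signal $f$, and $E,M$ with $|E-\mu|\leq\eps$ and $|M|\leq\eps$. Given $(w,N)\in\X(t_0)$ we define, for $t\geq t_0$, first $h$ by \eqref{tr}, then $u$ by \eqref{rep} and \eqref{en}, and finally
\[
\tilde w:=u-u(t,0),\qquad \tilde N:=\cN_{\tilde z}[u,h],
\]
where $\tilde z$ is the repelling trajectory of $\tilde w$. For $t<t_0$ we set $(\tilde w,\tilde N):=(\varphi,0)$.

\begin{Lemma}\label{SELF}
One can choose $\Lambda_1$ and $\Lambda_2$ so that, for $\eps$ small, $|h|\leq C\eps d^{-1/8}$ for $t\geq t_0$, and $(\tilde w,\tilde N)\in\X(t_0)$.
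\end{Lemma}

\begin{proof}
Outside $I_0$, \eqref{lag} gives $|h|\leq C(1+\Lambda_1)\eps d^{-1/8}$. In $I_0$ we use that $N$ vanishes at $z$ and that $|N'|\leq2\Lambda_2\eps$. By \eqref{past} and \eqref{rho},
\[
|h|\leq\eps+8\rho\Lambda_2\eps/\lambda\leq\eps+\Lambda_2\eps/(2C_0)\quad\text{in }I_0 .
\]
So $u$ is well defined for $\eps$ small, $\|\tilde w-\varphi\|_{C^1}\leq C\eps\leq\eta$, and $|\tilde w''|\leq|h|+|g|\leq(C_0+1)d^{-1/8}$.

The contribution of $f$ to $h$ is at most $C\eps d^{-1/8}$. We estimate the contribution of $N$ by \eqref{lin1} with $\omega=1$. Then \eqref{Nb} yields
\[
|\tilde N|\leq\tfrac14\Lambda_1\eps W+C\eps+O(\eps^2),\qquad
|\tilde N'|\leq\big(\tfrac12\Lambda_2\eps+C(1+\Lambda_1)\eps+O(\eps^2)\big)d^{-1/4},
\]
where $C$ is independent of $\Lambda_1$ and $\Lambda_2$. It suffices to choose $\Lambda_1$, then $\Lambda_2$, then $\eps$.

Continuity in time of $\tilde w$, $\tilde w'$ and $\tilde N$ follows from that of $h$ in $L^2$. To see the latter, note that the crossing time $\sigma$ is a continuous function of $(t,x)$ off the curve $z$, locally uniformly bi-Lipschitz in $x$. One can therefore approximate $f$ in $L^1_\loc$ by continuous functions, and conclude with the bound on $h$.
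\end{proof}

The function $h$ is merely measurable, and does not depend in a Lipschitz way on $w$ in any Lebesgue space. It does so in the norm $|\cdot|_*$, and so does $h^2$.

\begin{Lemma}\label{DIFF}
For $i=1,2$, let $(w_i,N_i)\in\X(t_i)$ and let $f_i$ be a signal for $t_i$. Set $p:=\|\Delta w\|_\omega$ and $n:=\|\Delta N\|_\omega$, and let $k$ be given by \eqref{tr} with the data $(w_2,\Delta N,\Delta f)$. Then, for $t\geq\max(t_1,t_2)$,
\[
|\Delta z(t)|\leq Cp\,\omega(t),\qquad |\Delta h-k|_*\leq C\eps p\,\omega(t),\qquad
|\Delta(h^2)|_*\leq C\eps\big(n+\eps p+[\Delta f]_\omega\big)\omega(t).
\]
\end{Lemma}

\begin{proof}
{\bf 1.} The difference $\Delta X$ vanishes for $t=\sigma$ and solves
\[
\partial_t\Delta X=w_1'(t,Y)\Delta X+\Delta w(t,X_2)
\]
for some $Y$ between $X_1$ and $X_2$. For $\tau\leq0$ we have $w_1'(t,Y)\geq\lambda/2$, whence $|\Delta X|\leq Cp\,\omega(t)$. Letting $\sigma\to+\infty$ gives the bound on $\Delta z$. For $\tau\geq0$ the propagator of this equation between the times $s\leq t$ is at most $Ce^{-0.99\mu(t-s)}$, and $|\Delta w(s,X_2)|\leq p\,\omega(s)\,d(X_2)$. Thus, in all cases,
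\[
|\Delta X|\leq Cp\,\omega(t)\,e^{-0.9\mu\tau_+}.
\]
Let $\vartheta(x):=\int_0^xd^{-1/2}$. Using \eqref{fut} and the bounds on $w_1''$ and $N_1'$, we infer that
\begin{gather}
|\vartheta(X_1)-\vartheta(X_2)|\leq Cp\,\omega(t),\label{d1}\\
|\Delta\log J|+\frac1\eps\Big|\int_\sigma^t\big(N_1(s,X_1)-N_1(s,X_2)\big)ds\Big|\leq Cp\,\omega(t)(1+|\tau|)e^{\theta|\tau|}.\label{d2}
\end{gather}

{\bf 2.} Let $K_i:=h_i(t,X_i)$, so that $|K_i|\leq C\eps e^{\mu\tau_+/7}$. Fix $y_1<y_2$, and let $\chi_i(\sigma)$ be $1$ if $X_i(t,\sigma)\in(y_1,y_2)$ and $0$ otherwise. For $j=1,2$,
\[
\int_{y_1}^{y_2}\Delta(h^j)\,dx=\int(\Delta\chi)\,K_1^jJ_1\,d\sigma+\int\chi_2K_1^j\,\Delta J\,d\sigma+\int\chi_2\,\Delta(K^j)\,J_2\,d\sigma .
\]
If $\Delta\chi\neq0$, then $y_1$ or $y_2$ lies between $X_1$ and $X_2$. By \eqref{d1}, $\vartheta(X_1)$ is then within $Cp\,\omega(t)$ of $\vartheta(y_1)$ or of $\vartheta(y_2)$. Since $|h_1|^j\leq C\eps^j\vartheta'$, the first term is at most $C\eps^jp\,\omega(t)$.

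The second term obeys the same bound, by \eqref{d2} and the decay of $J_1$ and $J_2$.

Finally $\Delta K-k(t,X_2)$ is the integral which appears in \eqref{d2}. For $j=1$ the third term is therefore $\int_{y_1}^{y_2}k+O(\eps p\,\omega(t))$. For $j=2$ we write $\Delta(K^2)=(K_1+K_2)\Delta K$ and use \eqref{lin2}.
\end{proof}

\begin{Proposition}\label{FIX}
For $\eps$ small, the map $(w,N)\mapsto(\tilde w,\tilde N)$ has a unique fixed point in $\X(t_0)$. Two fixed points, associated with $(t_i,E_i,M_i,f_i)$, $i=1,2$, satisfy for every weight
\begin{equation}\label{stab}
\|\Delta w\|_\omega+\|\Delta N\|_\omega\leq C\Big([\Delta f]_\omega+\frac{|\Delta E|+|\Delta M|}{\inf\omega}+\sup_{t<\max(t_1,t_2)}\frac1{\omega(t)}\Big),
\end{equation}
and the last term can be omitted if $t_1=t_2$.
\end{Proposition}

\begin{proof}
We use the notation of Lemma \ref{DIFF}. Let $e$ be the sum of the first two terms in the parenthesis of \eqref{stab}. Let $\tilde p$ and $\tilde n$ be the norms of $\Delta\tilde w$ and $\Delta\tilde N$, restricted to $t\geq\max(t_1,t_2)$. By \eqref{clos} and Lemmas \ref{LIN} and \ref{DIFF},
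\[
\tilde p\leq C_1(n+\eps p+e),\qquad \|\Delta g(t)\|_{C^1(I)}\leq C(n+\eps p+e)\,\omega(t).
\]
Next, by \eqref{defN},
\begin{align*}
\Delta\tilde N(x)={}&\int_{\tilde z_2}^x\big(g_2-(x-y)g_2'\big)k\,dy+\int_{\tilde z_2}^x\big(g_2-(x-y)g_2'\big)(\Delta h-k)\,dy\\
&+\int_{\tilde z_2}^x\Big(\frac c2\Delta(h^2)+\big(\Delta g-(x-y)\Delta g'\big)h_1\Big)dy+O(\eps|\Delta\tilde z|).
\end{align*}
The first term is estimated by \eqref{lin1}. The second is at most $C\eps p\,\omega(t)$, since $g_2'$ is bounded in $BV$. The third is at most $C\eps(n+\eps p+e)\omega(t)$, and the last at most $C\eps\tilde p\,\omega(t)$. Hence
\[
\tilde n\leq(\tfrac14+C\eps)n+C\eps p+Ce .
\]
With $\kappa:=1/(4C_1)$ and $\eps$ small we obtain
\[
\tilde n+\kappa\tilde p\leq\tfrac34(n+\kappa p)+Ce .
\]
For $\omega=1$, $e=0$ and $t_1=t_2$, this says that the map is a contraction. For two fixed points, $n$ and $p$ are finite because $\inf\omega>0$. For $t<\max(t_1,t_2)$ the differences are bounded, and they vanish if $t_1=t_2$. This gives \eqref{stab}.
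\end{proof}

The construction uses the equation only away from the sink. The next result shows that the two conservation laws enforce it at the sink as well.

\begin{Proposition}\label{SOL}
Let $u$ be associated with a fixed point, and let $\dot q=u(t,0)$. Then $U(t,x):=u(t,x-q(t))$ is a solution of \eqref{CHG}, continuous for $t\geq t_0$ with values in $H^r(\T)$.
\end{Proposition}

\begin{proof}
For $j=1,2$ we have $\partial_t(h^j)+(wh^j)'=w'h^j+jNh^{j-1}$ on $I$. The flux $wh^j$ is bounded, and the right-hand side is bounded in $L^1(I)$. So $h$ and $h^2$ are Lipschitz in time for $|\cdot|_*$, and $a$ is Lipschitz by \eqref{clos}.

By \eqref{Omh}, $D\Omega-\cP[u]$ is affine in $x$ on $I$. Its expression in terms of $N$, $w$ and $\dot a$ shows that the coefficients are locally bounded in time:
\[
D\Omega-\cP[u]=\gamma_0(t)+\gamma(t)b_1 .
\]
This identity extends from $I$ to $\T$. Indeed, since $w(t,0)=0$, cutting off a test function on $\{d<\ell\}$ produces an error which is controlled by $\int_{\{d<2\ell\}}|\Omega|$. By \eqref{Om},
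\[
\partial_tU+U\partial_xU=\Gamma(U)+\gamma(t)\varphi(\cdot-q(t)).
\]
The energy identity \eqref{enid} of the Appendix gives
\[
0=\frac{d}{dt}E(U)=2\gamma\,\langle\delta_0',u\rangle=-2\gamma(t)\,u'(t,0).
\]
As $u'(t,0)$ is close to $-\mu$, we conclude that $\gamma=0$.
\end{proof}

We now prove a converse. Let $\nu:=\theta/(2\mu)$, and let $\delta$ be small compared with $\eps$. We define
\[
\cO:=\big\{u_0\in W^{r,\infty}(\T)\ :\ |M|<\delta,\ \ \|d^{\nu}h_0\|_{L^\infty}<\delta\big\},\qquad h_0:=\Omega_0-Mb_2-b_1 .
\]
This set is open and contains $\varphi$. It also contains the convolution $\psi$ of $\varphi$ with an even mollifier of small support, since the corresponding $h_0$ is bounded by $1$ and vanishes outside a small neighborhood of $0$.

\begin{Proposition}\label{CAP}
Let $u_0\in\cO$ and $|\alpha_0|\leq2\delta$. In the frame of the particle issued from $0$, the solution $S_tu_0$ is given for $t\geq0$ by a fixed point with $t_0=0$, for which
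\[
h(0)=h_0-\alpha_0,\qquad |h|\leq C\delta d^{-1/8},\qquad |f_\pm(\sigma)|\leq C\delta e^{\theta(-\sigma)_+}.
\]
If $h_0$ is continuous at $z(0)$ and $\alpha_0=h_0(z(0))$, then $f(t)$ and $\|N(t)\|_{L^\infty}$ tend to $0$ as $t\to+\infty$.
\end{Proposition}

\begin{proof}
{\bf 1.} Note that $|E-\mu|+\|w(0)-\varphi\|_{C^1}\leq C\delta$. Let $T\leq+\infty$ be such that $\|w(t)-\varphi\|_{C^1}\leq\eta$ on $[0,T)$. We replace $w$ by $\varphi$ outside this interval, and call $z$ the repelling trajectory of the resulting admissible field.

Let $h^0:=\Omega-Mb_2-b_1$. By \eqref{Om} and \eqref{Omh}, $Dh^0-\cN_z[u,h^0]$ is affine on $I$, with coefficients continuous in time. By \eqref{gauge}, we can solve a triangular system of ODEs for $(\alpha,\beta)$, with initial value $(-\alpha_0,0)$, so that $h:=h^0+\alpha+\beta(x-z)$ satisfies
\[
Dh=N:=\cN_z[u,h]\quad\text{on }[0,T)\times I .
\]
Then \eqref{rep} holds with $a=1+\beta$.

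{\bf 2.} Suppose that $|h|\leq\delta^{1/2}d^{-1/8}$ on some time interval $[0,T']$. By continuity, $a$ is the root of \eqref{en} which is close to $1$, so that \eqref{Nb} applies. Let $Z(t):=\|h(t)\|_{L^\infty(I_0)}$. On $I_0$ we have $|N|\leq(C_0+1)Z(t)|x-z|$. Following the trajectories back to time $0$, we get
\begin{equation}\label{Z}
Z(t)\leq\sup_{\substack{y\in I_0\\|y-z(0)|\leq2\rho e^{-\lambda t/2}}}|h(0,y)|+2\rho(C_0+1)\int_0^te^{-\lambda(t-s)/2}Z(s)\,ds .
\end{equation}
By \eqref{rho}, the kernel has integral at most $1/2$. Hence $Z\leq C\delta$.

Let $Y(x)$ be the essential supremum of $d^{1/8}|h|$ on $[0,T']\times I(x)$. A trajectory which is at $x\notin I_0$ has been moving toward the sink, since it left $I_0$ or since time $0$, during a time at most $Cd(x)^{-1/8}$. Therefore \eqref{Nb} gives
\[
Y(x)\leq C\delta+C\int_{I(x)\setminus I_0}d^{-1/4}\,Y .
\]
By Gronwall's lemma $Y\leq C\delta$. Since $\|d^{1/8}h(t)\|_{L^\infty}$ is continuous in time, this bound holds on $[0,T)$. It implies $\|w-\varphi\|_{C^1}\leq C\delta<\eta$ there. So we can take $T=+\infty$.

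{\bf 3.} Extend $(w,N)$ by $(\varphi,0)$ for $t<0$. By \eqref{Nb}, $(w,N)\in\X(0)$ if $\delta$ is small enough. Formula \eqref{tr} holds with $f_\pm(\sigma)$ the value of $h$ at the crossing when $\sigma\geq0$, and with $f_\pm(\sigma):=h(0,X(0,\sigma))$ when $\sigma<0$. The bound on $f$ follows from step 2, from \eqref{fut} and from the choice of $\nu$. Thus $(w,N)$ is the fixed point for this signal.

{\bf 4.} In the last case of the statement, the first term in \eqref{Z} tends to $0$. So $\limsup Z\leq\frac12\limsup Z$, and $Z$ and $f$ tend to $0$. The estimate of $Y$ can be repeated with $\limsup_{t\to+\infty}\|d^{1/8}h(t)\|_{L^\infty(I(x))}$ in its place, because trajectories go from $I_0$ to a given $x$ in a bounded time. The constant term is now $0$. Hence $h(t)\to0$ locally uniformly in $I$, so in $L^2$, and $N(t)\to0$ uniformly.
\end{proof}

\subsection{End of the proof}

For $f\in\B_\eps$, let $\Psi_{E,M}(f)$ be the function $u(0)$ associated with the fixed point for $t_0=-\infty$.

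We first record a continuity property. Consider a sequence of fixed points such that $(E_n,M_n)$ converges and $f_n$ converges in $L^1_\loc$. Assume that the initial times $t_{0,n}$ are all equal, or tend to $-\infty$. By \eqref{stab} with $\omega=e^{\theta|t|}$, the functions $w_n$, $w_n'$ and $N_n$ converge locally uniformly to those of the limiting fixed point. The argument which ends the proof of Lemma \ref{SELF} then gives
\begin{equation}\label{cont}
h_n(t)\to h(t)\ \text{ in }L^2,\qquad u_n(t)\to u(t)\ \text{ in }H^r(\T).
\end{equation}
In particular $\Psi$ is continuous.

\para{Proof of (i).} By uniqueness of the fixed point, $u(t)=\Psi_{E,M}(\Sigma_tf)$. So the first two assertions follow from Proposition \ref{SOL} and Theorem \ref{WP}.

Suppose that $\Psi_{E,M}(f_1)$ is a translate of $\Psi_{E,M}(f_2)$. Then $u_1(t)=u_2(t,\cdot+\zeta(t))$, where $\dot\zeta=w_2(t,\zeta)$. Both profiles are close to $\varphi$ at all times, so $\zeta$ stays close to $0$, where $w_2'\leq-\mu/2$. Going backward in time we find that $\zeta=0$. Hence $u_1=u_2$, and $h_2-h_1=\alpha+\beta(x-z)$ with $|\alpha|+|\beta|\leq C\eps$. By \eqref{gauge}, $\alpha$ is constant and
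\[
\dot\beta+\beta w'(z)=\alpha g_1(z)-c\alpha^2/2 .
\]
We have $w'(z)\geq\lambda/2$, and $g_1(z)=O(\eps)$ because $\varphi''(1/2)=0$ and $z=1/2+O(\eps)$. As $\beta$ is bounded on $\R$, it follows that
\begin{equation}\label{inj}
|\beta|\leq C\eps|\alpha|,\qquad f_{2,\pm}-f_{1,\pm}=\alpha+\beta(x_\pm-z).
\end{equation}
If $f_{1,-}=f_{2,-}$, this forces $\alpha=\beta=0$, so that $f_1=f_2$.

\para{Proof of (ii).} Let $f$ be the signal given by Proposition \ref{CAP}. We compare the solution with the fixed point for $t_0=-\infty$ and for the signal $f1_{\sigma\geq0}$. It suffices to apply \eqref{stab} with $\omega=e^{-\theta t}+\kappa$, and to let $\kappa\to0$. The two velocities have the same mean, so the estimate on $\Delta w$ gives the one on $\Delta u$.

\para{Proof of (iii).} For $f=0$ the fixed point is given by $h=0$, so that $\Psi_{E,M}(0)=MG+a\varphi$. If $u_0\in C^r(\T)$, then $h_0$ is continuous on $I$, and Proposition \ref{CAP} provides a signal which tends to $0$. We shift the time by $t_n\to+\infty$ and apply \eqref{cont}.

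\para{Proof of (iv).} Let $\mathcal V\subset\cO$ be the closed ball with center $\psi$ and radius $\delta_1>0$. Let $F\in\B_{\eps'}$ have compact support, where $\eps'$ is fixed below, and let $n\geq1$. Consider the set of $u_0\in\mathcal V$ such that, for some $t>n$, the $H^r$ distance from $S_tu_0$ to the translates of $\Psi_{E(u_0),M(u_0)}(F)$ is less than $1/n$. It is open for the topology of $H^r$, by Theorem \ref{WP} and the continuity of $\Psi$. We show that it is dense. Statement (iv) will then follow from Baire's theorem, by letting $F$ run over a countable dense set. Its last sentence follows from (i) and from the Bebutov-Kakutani theorem, recalled at the end of Section \ref{SecOdd}.

{\bf a.} We claim that the smooth $u_0=\psi+v$ such that
\begin{equation}\label{room}
\|v\|_{W^{r,\infty}}<\delta_1,\qquad |\partial_x^rv(z(0))|\leq\delta_1/2
\end{equation}
are dense in $\mathcal V$. By convolution and dilation, we may start from a smooth $v$ satisfying the first condition. Let $0\leq\chi\leq1$ be a smooth bump function with $\chi(0)=1$. For $y\in I_0$, define $v_y$, with the same mean as $v$, by
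\[
\partial_x^rv_y=\big(1-\chi((\cdot-y)/\ell)\big)\partial_x^rv+\text{constant}.
\]
The constant is $O(\ell)$. For $\ell$ small, uniformly in $y$, the function $v_y$ satisfies the first condition, is close to $v$ in $H^r$, and $\partial_x^rv_y(y)=O(\ell)$. The point $z(0)\in I_0$ depends continuously on the data, because it is the uniform limit as $T\to+\infty$ of the position at time $0$ of the trajectory through $(T,1/2)$. By the intermediate value theorem, there is $y$ such that $z(0)=y$ for the datum $\psi+v_y$. The claim follows.

{\bf b.} Let $u_0$ be smooth and satisfy \eqref{room}. Let $f$ be the signal given by Proposition \ref{CAP} with $\alpha_0=h_0(z(0))$. For $T$ large, consider the fixed point with $t_0=0$, the same $E$ and $M$, and the signal
\[
f^T:=f+F(\cdot-T).
\]
By \eqref{cont}, $u^T(0)\to u_0$ and $u^T(T)\to\Psi_{E,M}(F)$ in $H^r$ as $T\to+\infty$. It remains to check that $u^T(0)\in\mathcal V$ for $T$ large.

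The operator $A^{-1}\partial_x^{2l}$ is $(-1)^l$ plus a convolution with a bounded kernel. By \eqref{rep} and \eqref{cont}, the derivatives of $u^T(0)-u_0$ of order less than $r$ tend to $0$ uniformly, and
\[
\partial_x^r\big(u^T(0)-u_0\big)=(-1)^l\big(h^T(0)-h(0)\big)+o(1)\quad\text{in }L^\infty .
\]
Outside $I_0$ we have $h^T(0)=h(0)$. Inside, we write the points as $X^T(0,\sigma)$ with $\sigma\geq0$, and we fix a large $T_0$.

For $\sigma\leq T_0$, formula \eqref{tr} and the continuity of $h(0)$ show that $h^T(0)-h(0)\to0$ uniformly.

The points with $\sigma>T_0$ lie within $2\rho e^{-\lambda T_0/2}+o(1)$ of $z(0)$. There $h(0)$ is small, and $|\partial_x^rv|\leq2\delta_1/3$ by \eqref{room}. Moreover \eqref{stab} with $\omega=1$ gives $|N^T-N|\leq C\eps'$, while \eqref{past} gives $|N^T(s,X^T)|\leq Ce^{-\lambda(\sigma-s)/2}$ for $s\leq\sigma$. Taking the geometric mean of these bounds,
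\[
|h^T(0,X^T(0,\sigma))|\leq|f(\sigma)|+C\eps'+C\int_0^\sigma\big(\eps'+\|N(s)\|_{L^\infty}\big)^{1/2}e^{-\lambda(\sigma-s)/4}ds .
\]
Since $f$ and $N$ tend to $0$, this is at most $C\sqrt{\eps'}$ for $T_0$ large, with $C$ independent of $u_0$ and $F$. We fix $\eps'\leq\eps/2$ such that $C\sqrt{\eps'}\leq\delta_1/4$. Then $u^T(0)\in\mathcal V$ for $T$ large. Theorem \ref{MAIN} is proved. \qed

\section{Proof of Theorem \ref{ODD} and of its corollaries}\label{SecOdd}

For $f\in\B$ we set $\Phi(f):=\Psi_{\mu,0}(-\eps f,\eps f)$, and $\K:=\Phi(\B)$. When $M=0$, the fixed point problem is invariant under the reflection which sends $w,N,h$ to $-w,-N,-h$ evaluated at $1-x$, and $(f_-,f_+)$ to $(-f_+,-f_-)$. By uniqueness, the solution issued from $\Phi(f)$ is odd. So $q=0$, $z=1/2$ and $S_t\circ\Phi=\Phi\circ\Sigma_t$. The map $\Phi$ is continuous. It is one-to-one: adding the two equalities in \eqref{inj} gives $\alpha=0$, whence $\beta=0$.

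\para{A bound along trajectories.} For an odd solution let $k:=\Omega-b_1$, which corresponds to $u-\varphi$. By \eqref{Om} and oddness, $D\Omega=\cP[u]$, and therefore
\[
Dk=\cP[u]+u .
\]
The right-hand side is odd and periodic, so it vanishes at $0$ and at $1/2$. It vanishes identically for $u=\varphi$, and $\cP$ is a continuous quadratic map from $\Omega\in L^4$ to $H^1$. Suppose that $\|k(t)\|_{L^4}\leq\delta_2$ for all $t\in\R$, with $\delta_2$ small. Then $|Dk|\leq C\delta_2\,\mathrm{dist}(x,\{0,1/2\})^{1/2}$, and by \eqref{past} and \eqref{fut},
\begin{equation}\label{osc}
\int_\R|Dk|(t,X(t,\sigma))\,dt\leq C\delta_2 .
\end{equation}

\para{Proof of (i).} On $\K$ we have $k=h+(a-1)b_1$. This is $O(\eps)$ in $L^4$ by Lemma \ref{SELF}, and it is $O(\eps)$ at the stations. By \eqref{osc} it is $O(\eps)$ in $L^\infty$.

\para{Proof of (ii).} Let $u_0$ be odd, of energy $\mu$, and suppose that $\delta_3:=\|u_0-\varphi\|_{W^{r,\infty}}$ is small. Proposition \ref{CAP}, with a multiple of $\delta_3$ in the role of $\delta$, gives $\|k(t)\|_{L^4}\leq C\delta_3$ for $t\geq0$.

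For $t\leq0$ we work on $(0,1/2)$. Backward in time, $0$ repels and $1/2$ attracts. The function $Dk-\cN_0[u,k]$ is affine and vanishes at $0$. By \eqref{gauge} there is $\beta(t)$, with $\beta(0)=0$, such that $h:=k+\beta x$ satisfies $Dh=\cN_0[u,h]$. Extending $h$ to an odd function on $\T$, we have
\[
u=A^{-1}h''+\varphi+\beta\,\varphi(\cdot-1/2).
\]
Conservation of energy reads
\[
\mu=\mu-2\lambda\beta+\mu\beta^2+O(\|h\|_{L^2}).
\]
By continuity, $|\beta|\leq C\|h\|_{L^2}$ as long as $h$ remains small. During that time $u$ is close to $\varphi$ in $C^1$, and \eqref{Nb} holds on $(0,1/2)$. Step 2 of the proof of Proposition \ref{CAP} now applies with time reversed: $z$ is replaced by $0$, $I_0$ by a small interval $[0,\rho']$, $\lambda$ by $\mu$, and $d$ by $1/2-x$. It gives $|h|\leq C\delta_3(1/2-x)^{-1/8}$ for all $t\leq0$.

Thus $\|k(t)\|_{L^4}\leq C\delta_3$ for all $t\in\R$, and \eqref{osc} yields $\|k(t)\|_{L^\infty}\leq C\delta_3$. This is the stability estimate.

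To see that $u_0\in\K$, we return to $I$ and to $z=1/2$. We have $Dk-\cN_{1/2}[u,k]=B(t)(x-1/2)$ with $|B|\leq C\delta_3$. The equation $\dot\beta+\beta w'(t,1/2)=-B$ has exactly one bounded solution,
\begin{equation}\label{beta}
\beta(t)=-\int_{-\infty}^t\exp\Big(-\int_s^tw'(s',1/2)\,ds'\Big)B(s)\,ds .
\end{equation}
By \eqref{gauge}, $h:=k+\beta(x-1/2)$ solves $Dh=\cN_{1/2}[u,h]$ on $\R\times I$. It is odd and bounded by $C\delta_3$. Hence $(w,\cN_{1/2}[u,h])$ belongs to $\X(-\infty)$, and is the fixed point for a signal of the form $(-\eps f,\eps f)$ with $f\in\B$.

\para{Proof of (iii).} It only remains to see that $\Phi^{-1}$ is continuous. If $u_0=\Phi(f)$, then $a-1$ is bounded and solves the equation for $\beta$, so it is given by \eqref{beta}. Therefore
\[
\eps f(\sigma)=k(0,X(0,\sigma))+\int_0^\sigma(\cP[u]+u)(s,X(s,\sigma))\,ds+\rho\,\beta(\sigma),
\]
where $X$ refers to the station $x_+$. Suppose that $u_0^n\to u_0$ in $\K$. By (i) and Theorem \ref{WP}, the solutions converge in $H^r$, locally uniformly in time. So the last two terms converge locally uniformly in $\sigma$, and the diffeomorphisms $X^n(0,\cdot)$ converge in $C^1_\loc$. Since $k^n(0)\to k(0)$ in $L^2$, the first term converges in $L^1_\loc$. \qed

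\begin{proof}[Proof of Corollary \ref{UNIV}]
The Bebutov-Kakutani theorem \cite{Kak} states that a continuous flow on a compact metric space is conjugate to a subsystem of $\Sigma_t$, acting on $C(\R;[0,1])$ with the topology of locally uniform convergence, as soon as its set of rest points is homeomorphic to a subset of $\R$. The inclusion of this space in $\B$ is continuous and one-to-one. We compose it with $\Phi$, and recall that a continuous one-to-one map on a compact space is an embedding. For a homeomorphism we apply this to its suspension, which has no rest points. The shift on $[0,1]^\Z$ has infinite entropy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MIX}]
It suffices to consider $\Sigma_t$ on the complete separable metric space $\B$. Given $f_1,f_2\in\B$ and $t>2n$, there is $f\in\B$ such that $f=f_1$ and $\Sigma_tf=f_2$ on $[-n,n]$. This proves topological mixing and, by Baire's theorem, that dense orbits are generic. Repeating $f_1|_{[-n,n]}$ periodically shows that periodic orbits are dense. Finally, consider the stationary process which is constant between consecutive points of a Poisson process, with independent values uniformly distributed in $[-1,1]$. Its law is mixing and has full support in $\B$.
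\end{proof}

\section{A concluding remark}

The mechanism explains why the case $l=1$ is different. Compress a small packet of momentum by a factor $J<1$. Since $m$ is transported as a quadratic density, the $H^l$ energy of the packet is multiplied by about $J^{2l-3}$. For $l=1$ the energy grows, and compression ends in wave breaking. For $l\geq2$ it decays. A sink can then store infinitely many packets at a finite cost, and a source can release them. The size of the packet in $W^{2l-2,\infty}$ is unchanged, which is why this space is critical in Theorem \ref{MAIN}.

Our results concern a neighborhood of the dipole, and two questions remain open. We do not know whether the flow is transitive on an entire level set of $E$ and $M$ in $H^l(\T)$. Nor do we know how complicated an invariant set can be if it is bounded in $W^{2l-1,\infty}(\T)$, the space considered in \cite{GS}. Theorem \ref{MAIN}\,(iii) shows that $\cO$ meets no such set, since the limiting waves do not belong to that space.

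\section*{Appendix. Proof of Theorem \ref{WP}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\para{The energy space.} On the group $\mathcal D^l$ of $H^l$ diffeomorphisms, the metric reads
\[
\sum_{j\leq l}\int_\T\big((\xi_x^{-1}\partial_x)^jv\big)^2\xi_x\,dx .
\]
It is a strong metric, and it is real analytic because $H^{l-1}(\T)$ is an algebra. So the geodesic equation $\ddot\xi=\Gamma(\dot\xi\circ\xi^{-1})\circ\xi$ is an analytic ODE on $\mathcal D^l\times H^l(\T)$, and $\Gamma$ is continuous on $H^l(\T)$. We use two results of Bruveris and Vialard \cite{BV}: this metric is geodesically complete, and every vector field in $L^1_\loc(\R;H^l(\T))$ has a flow which is continuous with values in $\mathcal D^l$.

The first one gives existence, through $u=\dot\xi\circ\xi^{-1}$, and continuous dependence, since $\mathcal D^l$ is a topological group acting continuously on $H^l(\T)$. Conversely, a solution $u\in C(\R;H^l(\T))$ of \eqref{CHG} is $C^1$ in $(t,x)$. By the second result its flow lies in $\mathcal D^l$, and the chain rule shows that it is a geodesic. This gives uniqueness. Smooth data give smooth solutions \cite{EK}, and $E$ and $M$ are preserved by density.

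\para{The energy identity.} Let $U\in C_tH^l$ solve $\partial_tU+U\partial_xU=\Gamma(U)+Q$ with $Q\in L^1_tH^l$. For $j\leq l$, the function $\partial_x^jU$ solves a transport equation with the $C^1$ velocity $U$ and the right-hand side
\[
Q_j:=\partial_x^j(\Gamma(U)+Q)-[\partial_x^j,U]\partial_xU\in L^1_tL^2 .
\]
Hence $\frac d{dt}\int(\partial_x^jU)^2=\int(\partial_xU)(\partial_x^jU)^2+2\int Q_j\partial_x^jU$. After summation over $j$, the terms which do not involve $Q$ form a continuous cubic form on $H^l(\T)$. It vanishes on smooth functions, so identically. Thus
\begin{equation}\label{enid}
\frac d{dt}E(U)=2\langle AQ,U\rangle .
\end{equation}

\para{The space $W^{r,\infty}$.} For a smooth solution with flow $\xi$, \eqref{Om} gives
\begin{equation}\label{OmL}
\Omega(t)\circ\xi(t)=\Omega_0+\int_0^t\Big(\cP[u]-\int_\T u'\Omega\,dx\Big)(s)\circ\xi(s)\,ds .
\end{equation}
We have $\|\cP[u]\|_{L^\infty}\leq C\|u\|_{H^l}(\|\Omega\|_{L^2}+|M|)$. For $l=2$ this is because $\|\Omega\|_{L^2}\leq C\|u\|_{H^2}$, and for $l\geq3$ because $u''\Omega'=(u''\Omega)'-u'''\Omega$. Gronwall's lemma then bounds $\|\Omega(t)\|_{L^\infty}$ locally in time.

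The same formulas show that the integrand in \eqref{OmL} converges uniformly along any sequence which is bounded in $W^{r,\infty}$ and converges in $H^l$. By mollifying the data, the bound and \eqref{OmL} extend to all $u_0\in W^{r,\infty}(\T)$. Finally $\xi$ depends continuously on $(t,u_0)$ in $C^1$, so \eqref{OmL} shows that $\Omega(t)$ depends continuously on $(t,u_0)$ in $L^2$. \qed

\end{document}
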